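\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ang}[1]{\langle #1\rangle}

\title{Solving a quasilinear singular SPDE by a change of unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gerencs\'er and Hairer on renormalised local solutions of the quasilinear generalised KPZ equation, for Gaussian noise slightly smoother than space-time white noise. A random pointwise change of unknown, obtained by solving an ODE in the frequency scale, leads to an equation in which all products are classically defined. The proof uses neither regularity structures nor paracontrolled distributions. Its probabilistic part is a single estimate on products of two Wiener integrals.
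\end{abstract}

\tableofcontents

\section{Introduction}

The first results on quasilinear singular SPDEs \cite{BDH,FG,OW} concern solutions of H\"older regularity above $2/3$. Gerencs\'er and Hairer \cite{GH} then obtained convergence, with a local counterterm, for a KPZ-type equation whose solution has regularity just above $1/2$. They recast the equation as a non-local system, solve it in a regularity structure with infinite-dimensional components, and appeal to \cite{H,BHZ,CH} for the semilinear theory and for the convergence of the model. Their method was carried to white noise in \cite{G,BGN}. Other approaches to the analytic part of the problem, which take the convergence of the stochastic objects as an assumption, can be found in \cite{OSSW,BM,BHK}. To our knowledge, all complete proofs of the theorem of \cite{GH} go through regularity structures.

We prove this theorem by substituting $u(z)=\Phi(z,w(z))$, where $\Phi(z,\cdot)$ is a random diffeomorphism of the line. For a good choice of $\Phi$, the equation for $w$ has coefficients of spatial regularity better than $-1/2$ and is solved by an ordinary contraction argument. No local expansion of the solution is needed, hence no reconstruction theorem, recentring or commutator estimate. The counterterm is local by construction. The outside input consists of classical parabolic estimates, Young's product estimate, and basic facts on Wiener chaos. These are stated where they are used.

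Several of the ideas have precedents. Pointwise transformations that remove a noise go back to Doss and Sussmann \cite{Do,Su}, and were used for singular SPDEs in \cite{DPD,HL,JP}. Treating the ellipticity as a parameter in the linear equation is due to \cite{OW,FG}, and our formula for $\Phi$ resembles the nonlinear paraproduct of \cite{FG}. Building a transformation one frequency scale at a time is borrowed from the gauge constructions for wave maps of Tao \cite{Tao} and Sterbenz and Tataru \cite{ST}. A different flow in the scale underlies Duch's approach to singular SPDEs \cite{Du}. In Section~\ref{sec:pde} we freeze the leading coefficient near the initial condition, as in \cite{BDH,BM,BHK}.

Let $a,F_0,F_1$ be smooth functions, with $a$ valued in a compact subset of $(0,\infty)$. Let $\xi$ be a centred stationary Gaussian noise on $\R\times\T$, $\T=\R/2\pi\mathbf Z$, whose covariance function satisfies
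\begin{equation}\label{e:cov}
|\mathscr C(t,x)|\lesssim(|t|^{1/2}+|x|)^{-3+\nu}
\end{equation}
for some $\nu>0$. Given a smooth compactly supported $\rho\ge0$ of integral one, put $\rho^\eps(t,x)=\eps^{-3}\rho(\eps^{-2}t,\eps^{-1}x)$ and $\xi^\eps=\rho^\eps*\xi$. For $c>0$, let $X$ be the stationary solution of $(\partial_t-c\partial_x^2+1)X=\xi^\eps$, and set
\begin{equation}\label{e:C}
C^\eps_c=\E(\partial_xX)^2,\qquad
\mathfrak c^\eps(u)=C^\eps_{a(u)}\,\big(aF_1'F_1-a'F_1^2+F_1^2F_0\big)(u).
\end{equation}
The function $c\mapsto C_c^\eps$ is deterministic and smooth. Let $u^\eps$ be the classical solution of
\begin{equation}\label{e:main}
(\partial_t-a(u^\eps)\partial_x^2)u^\eps=F_0(u^\eps)(\partial_xu^\eps)^2+F_1(u^\eps)\xi^\eps-\mathfrak c^\eps(u^\eps),\qquad u^\eps(0,\cdot)=u_0 .
\end{equation}
H\"older spaces $\cC^\gamma$ of space-time functions refer to the parabolic distance. The following is \cite[Thm~1.1]{GH}.

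\begin{theorem}\label{thm}
Let $u_0\in\cC^{\bar\nu}(\T)$ with $\bar\nu>0$. There are a random time $\tau>0$ and a random function $u$, neither of which depends on $\rho$, with the following property. As $\eps\to0$, the solution $u^\eps$ exists on $[0,\tau]$ with probability tending to one, and $u^\eps\to u$ in probability in $\cC([0,\tau]\times\T)\cap\cC^{1/2}_{loc}((0,\tau]\times\T)$.
\end{theorem}

\begin{remark}
We need no symmetry of $\rho$ and no bound on the derivatives of $\mathscr C$. The article \cite{GH} also develops an abstract solution theory for rougher noises, without identifying the counterterms, and remarks on systems. We do not address these extensions. Our argument uses $\nu>0$ in an essential way.
\end{remark}

Section~\ref{sec:change} describes the change of unknown and isolates five fields that control it. Section~\ref{sec:fields} constructs these fields, and Section~\ref{sec:pde} solves the transformed equation. In Section~\ref{sec:end} we identify the counterterm and conclude.

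\section{A change of unknown}\label{sec:change}

We use \eqref{e:cov} only near the origin, so we may assume $\nu\le1$. Fix
\[
\theta=\nu/7,\qquad \beta=1/2+\theta/4,\qquad 0<\eta<\min(\bar\nu,\beta).
\]
We replace $a,F_0,F_1$ by smooth functions with a common large period, keeping $a>0$ and changing nothing within distance $2$ of the range of $u_0$. This is undone at the end of the proof.

A \emph{field} is a function $U(z,u)$ of $z=(t,x)$ and $u\in\R$ which is periodic in $u$. A prime denotes the derivative in the last variable, and
\[
[U,V]=U'V-UV',\qquad (U\circ\Phi)(z,w)=U(z,\Phi(z,w)).
\]
Fields may also depend on a scale parameter $s\in[0,\infty]$. A dot stands for $\partial_s$, and omitting $s$ from a quantity that has a limit at infinity means $s=\infty$. The index $i$ ranges over $\{t,x\}$.

\subsection{The transformed equation}

Let $V_s$, $S^t_s$, $S^x_s$ be fields that are smooth in $(s,z,u)$, with $S^i_0=0$. Assume that $V_s$ and $\dot S_s^i$ decay exponentially in $s$, together with all their derivatives in $(z,u)$. Define $\Phi_s$ by the ODE
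\begin{equation}\label{e:flow}
\dot\Phi_s=V_s\circ\Phi_s,\qquad\Phi_0(z,w)=w,
\end{equation}
in which $z$ is only a parameter. Then $\Phi_s$ converges with all its derivatives to $\Phi$. Each $\Phi_s(z,\cdot)$ is a diffeomorphism of $\R$, since
\begin{equation}\label{e:J}
J_s:=\Phi_s'=\exp\int_0^sV'_r\circ\Phi_r\,dr>0.
\end{equation}

We would like $\Phi(\cdot,w)$ to solve \eqref{e:main} approximately for every constant $w$, with $\partial_i\Phi$ close to $S^i\circ\Phi$. The errors are measured by the fields
\begin{align}
P^i_s&=\partial_iV_s+[V_s,S_s^i]-\dot S^i_s,\label{e:P}\\
D&=a\big(\partial_xS^x+(S^x)'S^x\big)+F_0(S^x)^2+F_1\xi^\eps-\mathfrak c^\eps-S^t.\label{e:D}
\end{align}

\begin{lemma}\label{lem:change}
The function $u^\eps(z)=\Phi(z,w(z))$ is a classical solution of \eqref{e:main} if and only if $w$ is a classical solution of
\begin{equation}\label{e:w}
\partial_tw=A(z,w)\partial_x^2w+g(z,w)(\partial_xw)^2+b(z,w)\partial_xw+f(z,w),\qquad w(0,\cdot)=w_0,
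\end{equation}
where $\Phi(0,x,w_0(x))=u_0(x)$ and
\begin{equation}\label{e:coef}
\begin{aligned}
A&=a(\Phi),\qquad g=AJ'/J+F_0(\Phi)J,\qquad b=2A\,\partial_xJ/J+2F_0(\Phi)\partial_x\Phi,\\
Jf&=D\circ\Phi+\big((a(S^x)'+2F_0S^x)\circ\Phi\big)\,p^x+A\,\partial_xp^x+F_0(\Phi)(p^x)^2-p^t,\\
p^i&=J\int_0^\infty J_s^{-1}\,(P^i_s\circ\Phi_s)\,ds.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The chain rule gives \eqref{e:w} with the stated $A,g,b$ and with
\begin{equation}\label{e:res}
Jf=a(\Phi)\partial_x^2\Phi+F_0(\Phi)(\partial_x\Phi)^2+F_1(\Phi)\xi^\eps-\mathfrak c^\eps(\Phi)-\partial_t\Phi .
\end{equation}
Put $p^i_s=\partial_i\Phi_s-S_s^i\circ\Phi_s$. Then $p_0^i=0$ and, by \eqref{e:flow},
\[
\dot p_s^i=(V'_s\circ\Phi_s)\,\partial_i\Phi_s+\big(\partial_iV_s-\dot S_s^i-(S_s^i)'V_s\big)\circ\Phi_s=(V_s'\circ\Phi_s)\,p_s^i+P_s^i\circ\Phi_s.
\]
By \eqref{e:J}, $p^i=p^i_\infty$ is therefore given by the last line of \eqref{e:coef}. It remains to insert into \eqref{e:res} the identities $\partial_i\Phi=S^i\circ\Phi+p^i$ and
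\[
\partial_x^2\Phi=\big(\partial_xS^x+(S^x)'S^x\big)\circ\Phi+\big((S^x)'\circ\Phi\big)p^x+\partial_xp^x.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:unique}
By a classical solution we mean a continuous function that is $\cC^{1}$ in $t$ and $\cC^2$ in $x$ for $t>0$. Such solutions of \eqref{e:main} are unique. Indeed, choose increasing functions $\phi,\psi$ with $\psi'=a\phi'=\exp\int F_0/a$. The equation becomes $\partial_t\phi(u)=\partial_x^2\psi(u)+h(z,u)$ with $h$ smooth. For two solutions, $\phi(u)-\phi(\bar u)$ and $\psi(u)-\psi(\bar u)$ have the same sign. Hence $\frac{d}{dt}\|\phi(u)-\phi(\bar u)\|_{L^1}\lesssim\|\phi(u)-\phi(\bar u)\|_{L^1}$, and Gronwall's lemma applies.
\end{remark}

\subsection{Continuity of the coefficients}

Write $\|\cdot\|_\gamma$ for the norm of the H\"older--Besov space $\cC^\gamma(\T)$. Since $\beta>1/2$, Young's product estimate (see \cite[Ch.~2]{BCD}) gives
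\begin{equation}\label{e:young}
\|\phi\psi\|_{\beta-1}\lesssim\|\phi\|_{\beta-1}\|\psi\|_{1/2}.
\end{equation}
Let $\cH_+$ and $\cH_-$ be the completions of the smooth functions on $[0,1]\times\T$ under the parabolic $\cC^\beta$ norm and under $\sup_t\|\cdot\|_{\beta-1}$, respectively. Let $\sF_\pm$ be the separable Fr\'echet space of smooth periodic maps $u\mapsto U(\cdot,u)\in\cH_\pm$. Then $\sF_+\subset\sF_-$ is an algebra, it acts on $\sF_-$ by \eqref{e:young}, and $\partial_x$ maps $\sF_+$ to $\sF_-$.

Every $U\in\sF_\pm$ has a Fourier series $U=\sum_jU^{(j)}(z)e^{\mathrm iju}$, with $\|U^{(j)}\|_{\cH_\pm}$ decaying faster than any power of $|j|$. If $\Psi-\id\in\sF_+$, each seminorm of $e^{\mathrm ij\Psi}$ grows polynomially in $j$. Thus
\begin{equation}\label{e:comp}
U\circ\Psi=\sum_jU^{(j)}e^{\mathrm ij\Psi}\in\sF_\pm
\end{equation}
is well defined. It is linear and continuous in $U$, and locally Lipschitz in $\Psi$.

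Let $\mathfrak D$ be the set of data $\mathbf d=(A,g,b,f,w_0)$ with $A,g\in\sF_+$, $A>0$, $b,f\in\sF_-$, and $w_0$ in the closure of the smooth functions in $\cC^\eta(\T)$. It is a separable metrisable space.

\begin{lemma}\label{lem:cont}
The formulas above define $(\Phi-\id,\mathbf d)\in\sF_+\times\mathfrak D$ as a continuous function of
\begin{equation}\label{e:five}
(V,P^x,P^t,S^x,D)\in L^1(\R_+;\sF_+)^2\times L^1(\R_+;\sF_-)\times\sF_-^2 .
\end{equation}
\end{lemma}

\begin{proof}
Gronwall's lemma, applied to $\Phi_s(z,w)-\Phi_s(\bar z,w)$, bounds $\Phi_s(\cdot,w)-w$ in $\cH_+$ uniformly in $s$ and $w$. Each $w$-derivative of $\Phi_s$ solves a linear ODE in the Banach algebra $\cH_+$, with the integrable coefficient $V'_s\circ\Phi_s$ and with an integrable source built from lower derivatives. So $\Phi_s-\id$ is bounded in $\sF_+$. The difference $\Delta=\Phi-\bar\Phi$ of two flows also solves a linear ODE,
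\[
\dot\Delta_s=\Delta_s\int_0^1V'_s\circ(\bar\Phi_s+r\Delta_s)\,dr+(V_s-\bar V_s)\circ\bar\Phi_s .
\]
Differentiating this in $w$ and arguing in the same way shows that $\Phi_s-\id\in\sF_+$ depends continuously on $V$, uniformly in $s$. By \eqref{e:J}, so do $J_s$ and $J_s^{-1}$.

Now \eqref{e:comp} gives the continuity of $p^x\in\sF_+$ and $p^t\in\sF_-$. Each product in \eqref{e:coef} has at most one factor outside $\sF_+$, so $A,g,b,f$ are continuous too. Finally, the bound on $J^{-1}$ shows that $w_0$ is locally bounded in $\cC^{\min(\bar\nu,\beta)}$ and continuous in the supremum norm. By interpolation it is continuous in $\cC^\eta$.
\end{proof}

\section{Random fields with continuous scale-dependence}\label{sec:fields}

We now choose $V$ and $S^i$ so that the five fields in \eqref{e:five} converge as $\eps\to0$.

\subsection{Gaussian estimates}

For a frequency $k=(\omega,n)\in\R\times\mathbf Z$, set $\ang k=1+|\omega|^{1/2}+|n|$. Note that $\ang{k+\ell}$ is at most $\ang k+\ang\ell$ and at most $\ang k\ang\ell$. Let $\mu$ be the spectral measure of $\xi$, so that $\E|\xi(\varphi)|^2=\int|\hat\varphi|^2d\mu$.

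\begin{lemma}\label{lem:mu}
Uniformly in $\bar k=(\bar\omega,\bar n)$, one has
\begin{align}
\int\big((1+|\omega+\bar\omega|)(1+|n+\bar n|)\big)^{2\theta-1}\mu(dk)&\lesssim1,\label{e:mu1}\\
\int\ang{k+\bar k}^{6\theta-3}\mu(dk)&\lesssim1,\label{e:mu2}\\
\iint\big(\ang k\ang\ell\ang{k+\ell}\big)^{4\theta-2}\mu(dk)\mu(d\ell)&<\infty.\label{e:mu3}
\end{align}
\end{lemma}

\begin{proof}
Let $\phi\ge0$ be smooth, of integral one and supported in $[-\frac12,\frac12]$, so that $|\hat\phi|\ge\frac12$ on $[-1,1]$. For $N_1,N_2\ge1$, test $\xi$ against $N_1N_2\phi(N_1t)\phi(N_2x)$ multiplied by a plane wave. Since \eqref{e:cov} implies $|\mathscr C(t,x)|\lesssim|tx|^{\nu/3-1}$, every translate of $[-N_1,N_1]\times[-N_2,N_2]$ has $\mu$-measure at most a constant times
\[
N_1N_2\int_{|t|\le1/N_1,\ |x|\le1/N_2}|tx|^{\nu/3-1}\,dt\,dx\lesssim(N_1N_2)^{1-\nu/3}.
\]
As $2\theta<\nu/3$, summing over dyadic $N_1,N_2$ gives \eqref{e:mu1}. Then \eqref{e:mu2} follows from $(1+|\omega|)(1+|n|)\le\ang k^3$. For \eqref{e:mu3}, use $xyz\le(xy)^{3/2}+(yz)^{3/2}+(zx)^{3/2}$ and apply \eqref{e:mu2} twice to each term.
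\end{proof}

View $\xi$ as an isonormal process over $\{m\in L^2(\mu):m(-k)=\overline{m(k)}\}$. For a \emph{symbol} $m(k_1,\dots,k_j)$, let $I_j[m](z)$ be the multiple Wiener integral of $e^{\mathrm i(k_1+\dots+k_j)\cdot z}m$. We call $k_1+\dots+k_j$ the \emph{total frequency}. For example $\xi^\eps=I_1[\hat\rho^\eps]$. Derivatives and Fourier multipliers act on the symbol through the total frequency. We use two standard facts, see \cite[Sec.~2.7]{NP}.

First, $I_j[m]I_{j'}[m']$ is a finite sum of multiple integrals whose symbols are contractions of $m\otimes m'$. A contraction is obtained by pairing some (possibly none) of the variables of $m$ with variables of $m'$, setting each pair equal to $(\ell,-\ell)$, and integrating against $\mu(d\ell)$.

Second, all moments are equivalent on a finite sum of chaoses. By the Wiener isometry and Kolmogorov's criterion, a smooth field $U=\sum_{j\le4}I_j[m_j]$ therefore satisfies, for $0<\bar\gamma<\gamma\le1$,
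\begin{equation}\label{e:kolm}
\big(\E\|U\|_{\cC^{\bar\gamma}([0,1]\times\T)}\big)^2\lesssim\sum_j\int\ang{k_1+\dots+k_j}^{2\gamma}|m_j|^2\,d\mu^{\otimes j}.
\end{equation}

Our symbols depend on $\eps$, $u$ and possibly $s$. We write $m\prec\mathfrak m$ if, for each $q\ge0$,
\begin{itemize}
\item $|\partial_u^qm|\lesssim\mathfrak m$, uniformly in $\eps$, $u$ and $s$;
\item $\partial_u^qm$ converges pointwise as $\eps\to0$, to a limit that does not depend on $\rho$.
\end{itemize}
Thus $\hat\rho^\eps\prec1$. A field is of \emph{type I} if it equals $I_1[m]$ with $m\prec\ang k^{-1}$. It is of \emph{type II} if it equals $m_0+I_2[m]$ with $m_0\prec1$ and
\[
m\prec\mathfrak h(k,\ell):=\ang k^{-1}\ang\ell^{-1}\ang{k+\ell}^{\theta-1}.
\]
The constant $1$ is of type II. Both types are preserved by $\partial_u$ and by multiplication with smooth periodic functions of $u$.

We say that $U^\eps$ \emph{converges} in a Fr\'echet space if, for each seminorm, $\E\|U^\eps-U^{\bar\eps}\|\to0$ as $\eps,\bar\eps\to0$, even when the two fields are built from different mollifiers. This implies convergence in probability to a limit that does not depend on $\rho$.

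\begin{lemma}\label{lem:prod}
Let $G$ be of type I or II, and let $H$ be of type II.
\begin{enumerate}
\item[(a)] The product $GH$ converges in $\sF_-$, and $\E\|GH\|\lesssim1$ for each seminorm of $\sF_-$.
\item[(b)] Suppose that the symbols of $G$ and $H$ vanish unless their total frequency $k$ satisfies $\ang k\le2R$. Then $GH$ converges in $\sF_+$, and $\E\|GH\|\lesssim R^{1-\theta/2}$ for each seminorm of $\sF_+$.
\end{enumerate}
The bounds are uniform in $\eps$, $s$ and $R\ge1$.
\end{lemma}

\begin{proof}
Put $\varpi(k)=\ang k^{2\theta}(1+|n|)^{-1}$. We claim that the symbols $m_j$ of $GH$ satisfy $m_j\prec\mathfrak m_j$, with
\begin{equation}\label{e:claim}
\int\varpi(k_1+\dots+k_j)\,\mathfrak m_j^2\,d\mu^{\otimes j}<\infty.
\end{equation}
Only the bounds need proof, since pointwise convergence of the contractions then follows by dominated convergence. By \eqref{e:mu3}, the function $\mathfrak h_\theta=\ang{k+\ell}^\theta\mathfrak h$ lies in $L^2(\mu^{\otimes2})$.

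Let $G$ be of type II. The total frequency of a contraction is the sum of the total frequencies of the two factors. Hence each term of $\ang{k_1+\dots+k_j}^\theta m_j$ is dominated by a constant, by $\mathfrak h_\theta$, or by a contraction of $\mathfrak h_\theta\otimes\mathfrak h_\theta$. All of these are square integrable by Cauchy--Schwarz.

Let $G$ be of type I. Since $\ang k^2\ge1+|\omega|$, the bound \eqref{e:mu1} gives
\begin{equation}\label{e:one}
\int\varpi(k+\bar k)\ang k^{-2}\mu(dk)\le\ang{\bar k}^{2\theta}\int(1+|\omega|)^{\theta-1}(1+|n+\bar n|)^{-1}\mu(dk)\lesssim\ang{\bar k}^{2\theta}.
\end{equation}
Taking $\bar k=k_2+k_3$ and integrating against $\mathfrak h(k_2,k_3)^2$ proves \eqref{e:claim} for $j=3$. By \eqref{e:mu2}, the contractions are dominated by
\[
\int\ang\ell^{-1}\mathfrak h(k,-\ell)\,\mu(d\ell)\le\ang k^{-1}\int\big(\ang\ell^{\theta-3}+\ang{k-\ell}^{\theta-3}\big)\mu(d\ell)\lesssim\ang k^{-1}.
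\]
So $m_1\prec\ang k^{-1}$, and \eqref{e:one} with $\bar k=0$ completes the proof of the claim.

For $U=\sum_{j\le4} I_j[m_j]$, write $\|U\|_\varpi^2=\sum_j\int\varpi(k_1+\dots+k_j)|m_j|^2d\mu^{\otimes j}$. On the spatial Littlewood--Paley block $1+|n|\sim N$ one has $\ang k^\theta\lesssim N^{1-\theta}\varpi(k)$. Applying \eqref{e:kolm} with $\gamma=\theta/2$ to each block and summing over dyadic $N$, we get
\[
\E\|U\|_{\cH_-}\lesssim\sum_NN^{\beta-1}N^{(1-\theta)/2}\|U\|_\varpi=\sum_NN^{-\theta/4}\|U\|_\varpi\lesssim\|U\|_\varpi .
\]
In case (b), the total frequencies of $GH$ satisfy $\ang k\le4R$, and there $\ang k^{1+\theta}\lesssim R^{2-\theta}\varpi(k)$. So \eqref{e:kolm} with $\gamma=(1+\theta)/2>\beta$ gives
\[
\E\|U\|_{\cH_+}\lesssim R^{1-\theta/2}\|U\|_\varpi .
\]
We apply these two bounds to $\partial_u^q(GH)$ and to its differences for two values of $\eps$. The norm $\|\cdot\|_\varpi$ of the differences tends to zero by \eqref{e:claim} and dominated convergence. Suprema over $u$ are controlled by $\sup_u\|U\|\lesssim\int(\|U\|+\|U'\|)\,du$.
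\end{proof}

\subsection{Constructing the fields}

Fix a smooth nonincreasing function $\chi$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. From now on $R=e^s$, and $\chi_s$ is the Fourier multiplier $\chi(\ang k/R)$. Then $\chi_0=0$, while $\dot\chi_s$ is nonnegative, bounded, and supported where $R/2\le\ang k\le R$.

Let $L=\partial_t-a(u)\partial_x^2+1$, with $u$ as a parameter. The inverse $L^{-1}$ is a multiplier whose $u$-derivatives of every order are $O(\ang k^{-2})$. Define successively
\begin{equation}\label{e:def}
\begin{aligned}
Y&=L^{-1}(F_1\xi^\eps),&\qquad Y_s&=\chi_sY,\\
M^i_s&=\int_0^s[\dot Y_r,\partial_iY_r]\,dr,& K&=a\,\partial_xM^x-M^t+a\,\partial_xY'\,\partial_xY+F_0(\partial_xY)^2,\\
Z&=L^{-1}(K-\E K),& Z_s&=\chi_sZ,
\end{aligned}
\end{equation}
and then
\[
V_s=\dot Y_s+\dot Z_s,\qquad B^i_s=\partial_iZ_s+M_s^i,\qquad S_s^i=\partial_iY_s+B_s^i.
\]
For fixed $\eps>0$, all symbols carry the rapidly decaying factors $\hat\rho^\eps(k_j)$. By Sobolev embedding, these fields have smooth versions that satisfy the assumptions of Section~\ref{sec:change} almost surely.

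The role of $M^i$ is to cancel the terms of \eqref{e:P} that are quadratic in the noise. Indeed $\dot S^i_s=\partial_iV_s+[\dot Y_s,\partial_iY_s]$, so
\begin{equation}\label{e:P2}
P_s^i=[\dot Z_s,\partial_iY_s]+[V_s,B^i_s].
\end{equation}
The field $Z$ does the same for \eqref{e:D}. By the equations for $Y$ and $Z$,
\[
a\,\partial_xS^x-S^t+F_1\xi^\eps=Y+Z+\E K-a\,\partial_xY'\,\partial_xY-F_0(\partial_xY)^2 .
\]
Writing $B=B^x$, we obtain $D=D_0+\E K-\mathfrak c^\eps$ with
\begin{equation}\label{e:D2}
D_0=Y+Z+a\big(B\,\partial_xY'+B'\partial_xY+B'B\big)+F_0\big(2B\,\partial_xY+B^2\big).
\end{equation}

\begin{proposition}\label{prop:fields}
As $\eps\to0$, the tuple $(V,P^x,P^t,S^x,D_0)$ converges in the space \eqref{e:five}.
\end{proposition}

\begin{proof}
The symbol $y$ of $Y$ satisfies $y\prec\ang k^{-2}$. With $\ell=(\ell_t,\ell_x)$, the second chaos component of $M_s^i$ has the symbol
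\[
[y(k),y(\ell)]\;\mathrm i\ell_i\int_0^s\dot\chi_r(k)\chi_r(\ell)\,dr,
\]
and $\E M^i_s$ is its integral over $\ell=-k$ against $\mu(dk)$. The $r$-integral lies in $[0,1]$. It vanishes unless $\ang k,\ang\ell\le R$ and $\ang\ell\le2\ang k$, in which case $\ang{k+\ell}\le\min(3\ang k,2R)$. The symbols of $M^x_s$ and $M^t_s$ are therefore
\[
\prec\ang k^{-2}\ang\ell^{-1}\lesssim\big(\ang k\ang\ell\ang{k+\ell}\big)^{-1}\qquad\text{and}\qquad\prec\ang k^{-2}\lesssim\big(\ang k\ang\ell\big)^{-1}
\]
on their support, respectively. By \eqref{e:mu2} we also have $\E M_s^x\prec1$ and $\E M_s^t\prec R^{1-\theta}$. It follows that the symbol of $K-\E K$ is $\prec(\ang k\ang\ell)^{-1}$, and that of $Z$ is $\prec(\ang k\ang\ell)^{-1}\ang{k+\ell}^{-2}$. Taking the supports of $\chi_s$ and $\dot\chi_s$ into account, we read off:
\[
\begin{array}{lllll}
\text{type I:}\quad&Y,\quad&\partial_xY_s,\quad&R\,\dot Y_s,\quad&R^{-1}\partial_tY_s;\\[2pt]
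\text{type II:}&Z,&B^x_s,&R^{1+\theta}\dot Z_s,\quad&R^{\theta-1}B_s^t.
\end{array}
\]
The first two columns include the case $s=\infty$. For finite $s$, all fields with a subscript $s$ satisfy the support condition of Lemma~\ref{lem:prod}(b).

By \eqref{e:P2} and \eqref{e:D2}, each of
\[
RV_s,\qquad RP^x_s,\qquad R^\theta P_s^t,\qquad S^x,\qquad D_0
\]
is a finite sum of products $GH$ as in Lemma~\ref{lem:prod}, possibly with $H=1$. Hence $S^x$ and $D_0$ converge in $\sF_-$. For each $s$, the fields $V_s$ and $P^x_s$ converge in $\sF_+$, with expected seminorms $O(e^{-\theta s/2})$. The field $P^t_s$ converges in $\sF_-$, with expected seminorms $O(e^{-\theta s})$. Dominated convergence in $s$ finishes the proof.
\end{proof}

\section{Solving the transformed equation}\label{sec:pde}

This section is deterministic. The leading coefficient of \eqref{e:w} has regularity $\beta>1/2$ and $\partial_x^2w$ will have regularity $\beta-1$, so \eqref{e:young} covers every product. Time weights account for the rough initial condition.

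\begin{proposition}\label{prop:pde}
Every point of $\mathfrak D$ has an open neighbourhood $\mathcal U$ for which there are $T\in(0,1]$ and a continuous map $\mathcal S\colon\mathcal U\to\cC([0,T]\times\T)$ with the following properties. For each $t_0>0$, the image of $\mathcal S$ is bounded in $\cC^\beta([t_0,T]\times\T)$. If $A,g,b,f$ are smooth, then $\mathcal S(\mathbf d)$ is a classical solution of \eqref{e:w}.
\end{proposition}

\begin{proof}
\emph{Step 1: normalisation.} Let $\delta>0$ be a constant, chosen below in terms of $\beta$ and $\eta$ only. For the given point of $\mathfrak D$, pick a smooth $\bar A>0$ with $|A(0,x,w_0(x))/\bar A(x)-1|<\delta$. Choose $c>0$ so that $dy=c\bar A^{-1/2}dx$ defines a diffeomorphism of $\T$. In the variables $(c^2t,y)$ the equation again has the form \eqref{e:w}. The new data depend continuously on the old ones, and the leading coefficient is $A/\bar A$. We may therefore assume that
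\[
|A(0,x,w_0(x))-1|<\delta,\qquad\|w_0\|_\eta<\kappa
\]
throughout $\mathcal U$, for some $\kappa\ge1$. We also shrink $\mathcal U$ so that the finitely many seminorms of $A,g,b,f$ used below are bounded on it.

Put $\hat A=A-1$, $\hat b=b-\partial_xA\in\sF_-$ and $\hat g=g-A'\in\sF_+$. Suppressing $z$, the equation reads $(\partial_t-\partial_x^2)w=N_1+N_2$ with
\[
N_1=\partial_x\big(\hat A(w)\partial_xw\big)+\hat b(w)\partial_xw+f(w),\qquad N_2=\hat g(w)(\partial_xw)^2 .
\]

\emph{Step 2: norms.} For $t\le1$ and $\phi$ on $\T$, let $|\phi|_t=\|\phi\|_\infty+t^{\beta/2}[\phi]_\beta$, where $[\cdot]_\beta$ is the H\"older seminorm. This norm is submultiplicative, and
\[
\|\phi\|_\beta\lesssim t^{-\beta/2}|\phi|_t,\qquad\|\phi\|_{1/2}\lesssim t^{-1/4}|\phi|_t .
\]
Let $\mathcal X$ be the Banach space of continuous functions $v$ on $[0,T]\times\T$ with finite norm
\[
\|v\|_{\mathcal X}=\sup_{0<t\le T}t^{-\eta/2}\big(|v(t)|_t+t^{1/2}|\partial_xv(t)|_t\big).
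\]
Set $\gamma=(1+\beta-\eta)/2<1$. By interpolation, this norm is equivalent to $\sup_t(t^{-\eta/2}\|v(t)\|_\infty+t^\gamma\|v(t)\|_{1+\beta})$, uniformly in $T$.

We use the following estimates for $Q_t=e^{t\partial_x^2}$ and $t\le1$, see \cite[App.~A]{GIP}. The operator $Q_t\colon\cC^{\alpha}\to\cC^{\bar\alpha}$ has norm $O(t^{(\alpha-\bar\alpha)/2})$ for $\alpha<\bar\alpha$, where $\cC^0$ may be read as $L^\infty$. Moreover $\|Q_t\phi-\phi\|_\infty\lesssim t^{\eta/2}\|\phi\|_\eta$, and
\[
\Big\|\int_{t/2}^tQ_{t-r}N(r)\,dr\Big\|_{1+\beta}\lesssim\sup_{t/2\le r\le t}\|N(r)\|_{\beta-1}.
\]
Use the last bound for the $\cC^{1+\beta}$ norm of the contribution of $N_1$ from $[t/2,t]$, and integrate the first bound in all other cases. This gives
\begin{equation}\label{e:duh}
\Big\|\int_0^tQ_{t-r}(N_1+N_2)(r)\,dr\Big\|_{\mathcal X}\lesssim\sup_{t\le T}t^\gamma\|N_1(t)\|_{\beta-1}+\sup_{t\le T}t^{1-\eta/2}\|N_2(t)\|_\infty .
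\end{equation}

\emph{Step 3: contraction.} For $\|v\|_{\mathcal X}\le\kappa$, let $w=Q_tw_0+v$ and let $\Gamma v$ be the integral in \eqref{e:duh}. Below, $C$ depends only on $\beta$ and $\eta$, and $o(1)$ tends to zero with $T$, uniformly in $t\le T$, in $v$ and over $\mathcal U$. At time $t$ we have
\[
\|w-w_0\|_\infty+t^{\beta/2}[w]_\beta+t^{1/2}|\partial_xw|_t\le C\kappa t^{\eta/2}.
\]
Consequently $|\hat A(w)|_t\le\delta+o(1)$ and $|e^{\mathrm ijw}|_t\lesssim1+|j|$. The first of these bounds gives
\[
t^\gamma\big\|\partial_x(\hat A(w)\partial_xw)\big\|_{\beta-1}\le Ct^{(1-\eta)/2}|\hat A(w)|_t|\partial_xw|_t\le(C\delta+o(1))\kappa .
\]
The second, together with \eqref{e:young}, gives for $U\in\sF_-$
\[
t^\gamma\|U(w)\phi\|_{\beta-1}\lesssim t^{\gamma-1/4}\sum_j\|U^{(j)}\|_{\cH_-}|e^{\mathrm ijw}|_t|\phi|_t\lesssim t^{\theta/8}\,t^{(1-\eta)/2}|\phi|_t .
\]
This is $o(1)$ for $(U,\phi)=(\hat b,\partial_xw)$ and for $(U,\phi)=(f,1)$. Finally $t^{1-\eta/2}\|N_2\|_\infty\lesssim t^{\eta/2}$. Altogether $\|\Gamma v\|_{\mathcal X}\le(C\delta+o(1))\kappa$.

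Now let $d=v-\bar v$ be the difference of two points of the ball, and telescope $N_1$ and $N_2$. When the difference falls on a factor $\partial_xw$, the same estimates apply, with $t^{(1-\eta)/2}|\partial_xd|_t\le\|d\|_{\mathcal X}$. When it falls on a coefficient $U$, we write
\[
U(w)-U(\bar w)=d\int_0^1U'(\bar w+rd)\,dr
\]
and gain the factor $|d|_t\le t^{\eta/2}\|d\|_{\mathcal X}$. Thus $\Gamma$ has Lipschitz constant $C\delta+o(1)$. With $\delta=1/(4C)$ and $T$ small, $\Gamma$ maps the ball to itself and is a $\frac12$-contraction.

For fixed $v$, the same estimates show that $\Gamma v$ is continuous in $\mathbf d$. Indeed $N_1$ and $N_2$ are affine in the coefficients, and changing $w_0$ by $d_0$ changes $w$ by $d=Q_td_0$, for which $|d|_t+t^{(1-\eta)/2}|\partial_xd|_t\lesssim\|d_0\|_\eta$. So the fixed point $v$ is continuous in $\mathbf d$, and we set $\mathcal S(\mathbf d)=w$.

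\emph{Step 4: regularity.} On $[t_0,T]$, the function $w$ is bounded in $\cC^{1+\beta}(\T)$ and $\partial_tw$ is bounded in $\cC^{\beta-1}(\T)$, uniformly over $\mathcal U$. By interpolation, $w$ is bounded in $\cC^\beta([t_0,T]\times\T)$ and $\partial_xw$ is H\"older continuous there. If $A,g,b,f$ are smooth, $w$ is thus a weak solution of a linear equation $\partial_tw=\partial_x(\tilde A\partial_xw)+\tilde N$ in which $\tilde A>0$, $\partial_x\tilde A$ and $\tilde N$ are locally H\"older continuous. By interior Schauder theory \cite[Chs~III--IV]{LSU}, such a solution has continuous derivatives $\partial_tw$ and $\partial_x^2w$ for $t>0$.
\end{proof}

\section{The renormalised equation}\label{sec:end}

The only part of $D=D_0+\E K-\mathfrak c^\eps$ that is not yet under control is deterministic. It dictates the form of the counterterm.

\begin{lemma}\label{lem:counter}
With $\mathfrak c^\eps$ as in \eqref{e:C}, one has $\E K-\mathfrak c^\eps\prec1$.
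\end{lemma}

\begin{proof}
Stationarity allows integration by parts in $t$ and $x$ under the expectation. In particular $\E\partial_xM^x=0$ and
\[
\E M^t=\int_0^\infty\E\big(\dot Y_s'\,\partial_tY_s+Y_s'\,\partial_t\dot Y_s\big)\,ds=\E(Y'\partial_tY).
\]
Let $X$ be as in \eqref{e:C} and $\tilde X=\partial_cX$, both evaluated at $c=a(u)$. Then $Y=F_1X$ and $Y'=F_1'X+a'F_1\tilde X$. Since $\E(X\partial_tX)=0$, the definition \eqref{e:def} gives
\[
\E K=(aF_1'F_1+F_1^2F_0)\,C^\eps_{a}+a'F_1^2\,\E\big(a\,\partial_x\tilde X\,\partial_xX-\tilde X\partial_tX\big).
\]
Differentiating the equation for $X$ in $c$ yields $L\tilde X=\partial_x^2X$. Multiplying this by $X$ and taking expectations shows that
\[
\E\big(a\,\partial_x\tilde X\,\partial_xX-\tilde X\partial_tX\big)=-C^\eps_a-\E(X\tilde X).
\]
Hence $\E K-\mathfrak c^\eps=-a'F_1^2\,\E(X\tilde X)$. The symbols of $X$ and $\tilde X$ are $\prec\ang k^{-2}$, so the claim follows from \eqref{e:mu2}.
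\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
By Lemma~\ref{lem:counter}, $\E K-\mathfrak c^\eps$ is of type II. Proposition~\ref{prop:fields} and Lemma~\ref{lem:prod} thus show that the five fields \eqref{e:five} converge in probability. By Lemma~\ref{lem:cont}, the corresponding pair $(\Phi^\eps-\id,\mathbf d^\eps)$ converges in probability in $\sF_+\times\mathfrak D$. Its limit $(\Phi-\id,\mathbf d)$ does not depend on $\rho$.

Since $\mathfrak D$ is separable, it is covered by countably many triples $(\mathcal U_m,T_m,\mathcal S_m)$ from Proposition~\ref{prop:pde}. Let $m$ be the least index with $\mathbf d\in\mathcal U_m$, and set
\[
u(z)=\Phi\big(z,\mathcal S_m(\mathbf d)(z)\big),\qquad\tau=T_m\wedge\inf\{t\le T_m:\|u(t)-u_0\|_\infty\ge1\}.
\]
These are measurable and do not depend on $\rho$. Moreover $\tau>0$, because $u$ is continuous and $u(0)=u_0$.

Every sequence $\eps\to0$ has a subsequence along which $(\Phi^\eps-\id,\mathbf d^\eps)$ converges almost surely, and it suffices to prove almost sure convergence of $u^\eps$ along it. Eventually $\mathbf d^\eps\in\mathcal U_m$. By Lemma~\ref{lem:change} and Proposition~\ref{prop:pde},
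\[
\tilde u^\eps(z)=\Phi^\eps\big(z,\mathcal S_m(\mathbf d^\eps)(z)\big)
\]
is then a classical solution of \eqref{e:main} on $[0,T_m]$, for the periodic modifications of $a,F_0,F_1$. It converges uniformly to $u$, and it is bounded in $\cC^\beta([t_0,T_m]\times\T)$ for every $t_0>0$. Since $\beta>1/2$, it also converges in $\cC^{1/2}([t_0,T_m]\times\T)$.

Finally, $\|\tilde u^\eps-u_0\|_\infty<2$ on $[0,\tau]$ once $\eps$ is small. There $\tilde u^\eps$ solves \eqref{e:main} with the original $a,F_0,F_1$, so it coincides with $u^\eps$ by Remark~\ref{rem:unique}.
\end{proof}

\begin{remark}
Two familiar substitutions are special cases of \eqref{e:flow}, if one ignores the periodisation. For $a=F_0=F_1=1$ all brackets vanish and $\Phi=w+Y+Z$, which is an expansion of the kind introduced in \cite{DPD}. For $a=1$, $F_0=0$ and $F_1(u)=u$, the brackets vanish again and $\Phi=w\exp(Y'+Z')$, which is an exponential transform as in \cite{HL}. In general the vector fields $V_s$ at different scales do not commute, and the terms $M^i$ compensate for this.
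\end{remark}

\end{document}
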